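\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Untangling polygons along stacked curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To untangle a polygon is to move some of its vertices so that it no longer crosses itself.
Cibulka proved that every polygon with $n$ vertices can be untangled with at least
$2^{-5/3}n^{2/3}-O(n^{1/3})$ of them left in place. We give a simpler proof, which also yields
a larger constant: $k^2$ vertices can stay whenever $n\ge 5k^3$. We stack $n$ disjoint curves
and put the $i$th vertex on the $i$th curve, so that the curves separate the edges from one
another.
\end{abstract}

\section{Introduction}

The crossings in a straight-line drawing of a planar graph can always be removed by moving
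vertices, by F\'ary's theorem~\cite{Fary}. The \emph{untangling} problem asks how many vertices
can stay where they are. These vertices are \emph{fixed}, and the others are \emph{free}.

A \emph{drawing} of a graph $G$ maps its vertices to distinct points of $\mathbb R^2$ and its
edges to the segments between them. It is \emph{plane} if edges meet only at common endvertices.
We write $\fix(G)$ for the largest $t$ such that every drawing of $G$ agrees with some plane
drawing of $G$ on at least $t$ vertices.

For the cycle $C_n$, the problem goes back to a question of Watanabe from 1998. Pach and
Tardos~\cite{PT} proved that $\fix(C_n)$ lies between $\Omega(\sqrt n)$ and
$O((n\log n)^{2/3})$, and Cibulka~\cite[Theorem~1]{Cib} showed that $2/3$ is the right exponent.
His lower bound is the subject of this note. For other classes of graphs, see the second part
of~\cite{Cib} and the survey~\cite{DM}. The lower bounds for cycles compare as follows.

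\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
Source & Lower bound on $\fix(C_n)$ & Constant\\
\hline
Pach and Tardos~\cite{PT} & $\Omega(\sqrt n)$ & \\
Cibulka~\cite{Cib} & $2^{-5/3}n^{2/3}-O(n^{1/3})$ & $0.314\ldots$\\
Theorem~\ref{thm:main} & $5^{-2/3}n^{2/3}-O(n^{1/3})$ & $0.341\ldots$
\end{tabular}
\end{center}

We keep Cibulka's idea for choosing the fixed vertices: split off one layer of points at a time,
take a monotone sequence in it, and free the vertices that are near this sequence along the
cycle. We replace his construction of the drawing, and three parts of his argument are then no
longer needed.

\begin{itemize}
\item \emph{Routing.} In~\cite{Cib}, the paths between fixed vertices are drawn one after
another. Each is steered between the earlier paths and the unvisited vertices and is tilted to
avoid overlaps, and a final detour closes the cycle. Here every vertex goes on a curve of its
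own, and planarity follows from the single inequality~\eqref{eq:band}.

\item \emph{Two types of layers.} In~\cite{Cib}, increasing and decreasing layers are counted
separately, and only the more frequent type is used. Here one coordinate defines both the layers
and the order within them, and all layers are used alike.

\item \emph{Tuned parameters.} In~\cite{Cib}, the number of freed neighbors varies from layer to
layer. Here it is constant, there is one parameter, and a crude count suffices.
\end{itemize}

The closest relatives of our drawing step come from simultaneous embeddings.
Gordon~\cite[Section~3]{Gor} and Durocher and Mondal~\cite[Lemma~2]{DuMo} showed that an edge can
pass consecutive monotone groups of points, of either direction, with a bounded number of bends
per group. Gordon also uses families of parallel lines in strips. Our use of steep lines is a
form of the flattening argument of Bose et al.~\cite[Lemma~1]{Bose}; see
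also~\cite[Section~2]{Kang}. The proof does not depend on these results. It uses only the
Erd\H{o}s--Szekeres lemma~\cite{ES}: every sequence of more than $(k-1)^2$ distinct numbers has
a monotone subsequence of length $k$.

\section{A simpler algorithm for cycles}

We number the vertices of $C_n$ as $v_1,\dots,v_n$ along the cycle and call $i$ the \emph{index}
of $v_i$.

\begin{theorem}
\label{thm:main}
If $k$ is a positive integer and $n\ge 5k^3$, then $\fix(C_n)\ge k^2$.
\end{theorem}

Taking $k=\lfloor (n/5)^{1/3}\rfloor$ gives $\fix(C_n)\ge 5^{-2/3}n^{2/3}-O(n^{1/3})$. This
implies Cibulka's bound, because $5^2<2^5$.

\begin{proof}
Given a drawing, choose the axes so that its vertices have distinct $x$-coordinates.

\medskip\noindent\emph{The fixed vertices.}
Mark the vertices with the $2k$ smallest and the $2k$ largest indices, and then perform $k$
rounds. In each round, take the $k^2$ leftmost unmarked vertices. By the Erd\H{o}s--Szekeres
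lemma, we can select $k$ of them whose indices are monotone from left to right; call these a
\emph{run}. Mark the $k^2$ vertices, and also every vertex whose index is within $2k$ of an index
in the run. A round marks at most $k^2+k\cdot 4k=5k^2$ vertices. Hence every round starts with at
least $n-4k-5k^2(k-1)\ge k^2$ unmarked vertices, as required.

The $k^2$ vertices of the runs will be fixed. Each run lies to the right of the previous one, so
we can enclose the runs in the interiors of $k$ disjoint closed vertical strips. Call the $2k$
boundary lines of the strips \emph{walls}.

\medskip\noindent\emph{The curves.}
In each strip, draw parallel lines through the vertices of its run, so that a larger index gets
a higher line. This is possible because the run is monotone. Indeed, if $v_p=(x_p,y_p)$ and
$v_q=(x_q,y_q)$ are in the run and $p<q$, the common slope $a$ has to satisfy
$y_q-y_p>a(x_q-x_p)$. All these differences $x_q-x_p$ have the same sign, so any sufficiently
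steep slope of the opposite sign will do.

Add further parallel lines until the strip has $n$ of them and each vertex $v_i$ of the run lies
on the $i$th line from the bottom. Cut the lines off at the walls of their strip. Across each gap
between neighboring strips, join the ends of the two $i$th lines by a segment, for every $i$. We
obtain the graphs of functions
\[
f_1<f_2<\dots<f_n,
\]
defined from the first wall to the last and linear between consecutive walls. The inequalities
hold in the gaps because they hold on the walls. Every fixed vertex $v_i$ lies on the graph of
$f_i$. See Figure~\ref{fig:stack}.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=1.05]
\fill[black!5] (0,0) rectangle (3,6.6);
\fill[black!5] (4,0) rectangle (7,6.6);
\foreach \w in {0,3,4,7} {\draw[dashed] (\w,0)--(\w,6.6);}
\foreach \j in {1,...,16}
  {\draw[black!35] (0,{0.3*\j+1.5})--(3,{0.3*\j})--(4,{0.3*\j})--(7,{0.3*\j+1.5});}
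\draw[thick] (0,1.8)--(0.6,1.8)--(1.5,1.65)--(3,1.2)--(4,1.5)--(6.4,3.0)--(4,2.1)--(3,2.4)
  --(2.4,3.0)--(3,3.0)--(4,3.3)--(5.5,4.35)--(4.6,4.2)--(4,4.2)--(3,4.5)--(0,6.3)--cycle;
\foreach \x/\y in {0/1.8,3/1.2,4/1.5,4/2.1,3/2.4,3/3.0,4/3.3,4/4.2,3/4.5,0/6.3}
  {\node[circle,draw,fill=white,inner sep=1.3pt] at (\x,\y) {};}
\foreach \x/\y in {0.6/1.8,1.5/1.65,6.4/3.0,2.4/3.0,5.5/4.35,4.6/4.2}
  {\node[circle,fill,inner sep=1.8pt] at (\x,\y) {};}
\node[left] at (0,1.8) {$v_1$};
\node[above] at (0.6,1.8) {$v_2$};
\node[above] at (1.5,1.65) {$v_3$};
\node[right] at (6.4,3.0) {$v_6$};
\node[left] at (2.4,3.0) {$v_9$};
\node[right] at (5.5,4.35) {$v_{12}$};
\node[above] at (4.6,4.2) {$v_{13}$};
\node[left] at (0,6.3) {$v_{16}$};
\end{tikzpicture}
\caption{The curves and the new drawing for two runs (black). The walls are dashed. To keep the
picture small, it has only as many free vertices (white) as the walls require.}
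\label{fig:stack}
\end{figure}

\medskip\noindent\emph{The drawing.}
We put every vertex $v_i$ on the graph of $f_i$, so only the $x$-coordinates remain to be chosen.
The fixed vertices keep theirs, and $v_1$ and $v_n$ go on the leftmost wall. Call all these
vertices \emph{anchors}.

Consider two anchors that are consecutive along the path $v_1v_2\dots v_n$. Give the subpath
between them strictly monotone $x$-coordinates, with a vertex on every wall that lies strictly
between the two anchors. There are enough vertices for this. If the anchors belong to the same
run, there is no such wall. Otherwise there are at most $2k-2$ such walls, and the marking
ensures that the subpath has at least $2k-1$ inner vertices.

Now no wall lies strictly between $v_i$ and $v_{i+1}$, for any $i<n$. So both $y-f_i(x)$ and
$f_{i+1}(x)-y$ vary linearly along the edge $v_iv_{i+1}$. Each is zero at one end and positive at
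the other. Thus every interior point $(x,y)$ of this edge satisfies
\begin{equation}
\label{eq:band}
f_i(x)<y<f_{i+1}(x).
\end{equation}
The $n-1$ regions given by~\eqref{eq:band} are pairwise disjoint and contain no vertex, and the
vertices lie on disjoint curves. Hence the path $v_1v_2\dots v_n$ is plane. The remaining edge
$v_nv_1$ lies on the leftmost wall, which the path meets only at $v_1$ and $v_n$.
\end{proof}

\begin{remark}
With the finer parameters of~\cite{Cib}, the same drawing gives
$\fix(C_n)\ge\frac12 n^{2/3}-O(n^{1/3})$. Suppose that $n\ge 8k^3$. In round $j$, select a run of
length $2k$ from the $4k^2$ leftmost unmarked vertices. Mark these $4k^2$ vertices and those whose
index is within $2(k-j)$ of an index in the run. All $k$ rounds can be performed, since
\[
4k+\sum_{j=1}^k\bigl(4k^2+8k(k-j)\bigr)=8k^3-4k^2+4k\le n .
\]
At most $2(k-j)$ walls separate run $j$ from any later run, so the subpaths between anchors are
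still long enough. This keeps $2k^2$ vertices fixed, and we take $k=\lfloor n^{1/3}/2\rfloor$.
\end{remark}

\end{document}
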